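\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
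\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{A Short Proof of Absorption in Amalgamated Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes, Jekel, Nelson, and Sinclair proved that in a free product $\cM = \cM_1 *_{\cD} \cM_2$ over an atomic algebra, every subalgebra that has $1$-bounded entropy zero and meets $\cM_1$ diffusely lies in $\cM_1$. We give a short proof of their theorem in full generality. An explicit embedding of $\cM$ into the ordinary free product $\cM * L(\Z)$ removes the amalgamation before any matrices appear, and what remains is a union bound for a Haar random unitary. The same union bound gives a short proof of their general random matrix criterion for absorption.
\end{abstract}

\maketitle

\section*{Introduction}

Popa \cite{Popa1983} showed that the generator MASA of a free group factor is maximal amenable, and Houdayer \cite{Houdayer2015} later obtained absorption results in free products for amenable and property Gamma subalgebras. Hayes, Jekel, Nelson, and Sinclair \cite{HJNS} found a common explanation for such results in the Connes-embeddable setting. It is phrased in terms of the $1$-bounded entropy $h(\cN:\cM)$ of Jung \cite{Jung2007} and Hayes \cite{Hayes2018}, which in that setting vanishes if $\cN$ is diffuse and amenable, is a non-prime or property Gamma factor, or has a diffuse Cartan subalgebra. The purpose of this paper is to give a short proof of their main theorem.

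\begin{alphathm}[{\cite[Theorem A]{HJNS}}] \label{thm:A}
Let $\cM = \cM_1 *_{\cD} \cM_2$ be a tracial amalgamated free product with $\cD$ atomic. If $\cN \leq \cM$ satisfies $h(\cN:\cM) = 0$ and $\cN \cap \cM_1$ is diffuse, then $\cN \subseteq \cM_1$.
\end{alphathm}

No separability is assumed. The statement in \cite{HJNS} also asks that the separable subalgebras of $\cM_1$ and $\cM_2$ embed into $\cR^\omega$. We omit this because the hypothesis $h(\cN:\cM) = 0$ already supplies the microstates that we need (see also \S\ref{subsec:embeddability}).

The proof in \cite{HJNS} builds the amalgamation into the random matrix model, by using Haar unitaries in the commutant of a matrix approximation of $\cD$. This calls for microstates compatible with $\cD$, a concentration estimate on products of unitary groups of varying sizes, and an extension to atomic $\cD$ of the amalgamated asymptotic freeness theorem of Brown, Dykema, and Jung \cite{BDJ2008}. A multivariable functional calculus is developed to move measures between microstate spaces, and a further argument treats the non-separable case. Jekel and Kunnawalkam Elayavalli \cite[Theorem F]{JKE} gave a second proof for $\cD = \C$. They deduce it from a stronger theorem on freeness in ultrapowers, using uniform asymptotic freeness and some model theory, and they do not treat amalgamation.

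The main simplification here is that the amalgamation can be removed at the outset. When $\cD$ is atomic, there is an explicit embedding
\[
\theta \colon \cM \to \cM * L(\Z)
\]
that fixes $\cM_1$ and sends every other element outside $\cM$. So it suffices to prove that $\theta(\cN) \subseteq \cM$. We approximate an element of $\theta(\cN)$ by a polynomial in elements of $\cM$ and the generator of $L(\Z)$, and substitute deterministic matrices for the former and a Haar random unitary $U$ for the latter. Zero entropy confines the result to a small number of balls, and a union bound shows that it hardly depends on $U$. This forces the element to lie in $\cM$. Besides the definition of $h$ and its independence of choices, the proof uses two textbook facts about Haar measure on the full unitary group: concentration and Voiculescu's asymptotic freeness.

Several of the ideas are borrowed. Playing concentration against covering numbers is the ``microstate collapse'' of \cite[Proposition 3.3]{HJNS}, and the comparison of two independent unitaries occurs in \cite[Proposition 4.2]{HJNS}. Union bounds over nets of matrices are used in \cite{JKE}. The embedding $\theta$ is built from an operator-valued semicircular element in the sense of Shlyakhtenko \cite{Shl1999}, obtained by cutting a scalar one with matrix units as in \cite{Voiculescu1990}. Conjugating one free factor by a unitary is also reminiscent of the deformation in \cite{IPP}. Lemma \ref{lem:symmetry} may well be known to experts; our contribution is its use to bypass amalgamated random matrix theory, together with the short argument that this permits.

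In \cite{HJNS}, Theorem \ref{thm:A} is derived from a general criterion. We do not need that criterion, but we include a proof since it takes little additional work.

\begin{alphathm}[{\cite[Theorem B]{HJNS}}] \label{thm:B}
Let $\cP \leq \cM$, and let $\mathbf{x} = (x_i)_{i \in I}$ be self-adjoint elements generating $\cM$. Assume that there are $I$-tuples $\mathbf{X}^{(k)}$ of random self-adjoint matrices of sizes $n(k) \to \infty$ such that
\begin{enumerate}
\item $\norm{X_i^{(k)}} \leq R_i$ for constants $R_i$;
\item $\mathbf{X}^{(k)} \to \mathbf{x}$ in law, in probability;
\item $(\mathbf{X}^{(k)})_k$ has exponential concentration (see \S\ref{subsec:random});
\item $\norm{\E\, p(\mathbf{X}^{(k)})}_2 \to \norm{E_{\cP}(p(\mathbf{x}))}_2$ for all non-commutative polynomials $p$.
\end{enumerate}
If $\cN \leq \cM$ satisfies $h(\cN:\cM) = 0$ and $\cN \cap \cP$ is diffuse, then $\cN \subseteq \cP$.
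\end{alphathm}

Section \ref{sec:background} fixes definitions and states the results that we quote. Section \ref{sec:embedding} constructs $\theta$, and Section \ref{sec:A} completes the proof of Theorem \ref{thm:A}. Section \ref{sec:B} proves Theorem \ref{thm:B}, and Section \ref{sec:remarks} comments on the hypotheses.

\section{Background} \label{sec:background}

\subsection{Algebras and Laws}

All von Neumann algebras carry a faithful normal tracial state $\tau$, which on $M_n(\C)$ is the normalized trace. Inclusions $\cN \leq \cM$ are unital and trace-preserving, $E_{\cN}$ is the trace-preserving conditional expectation, and $\cM \ominus \cN = \ker E_{\cN}$. Distances and Lipschitz constants refer to $\norm{x}_2 = \tau(x^*x)^{1/2}$. On tuples of contractions, a $*$-polynomial is bounded and Lipschitz, with constants that depend only on the polynomial.

The \emph{law} of a tuple $\mathbf{x}$ is the functional $p \mapsto \tau(p(\mathbf{x}))$ on $*$-polynomials, and laws are given the topology of pointwise convergence. Random tuples $\mathbf{X}^{(k)}$ converge to $\mathbf{x}$ \emph{in law, in probability} if $\tau(p(\mathbf{X}^{(k)})) \to \tau(p(\mathbf{x}))$ in probability for each $p$.

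\subsection{Microstate Spaces and $1$-Bounded Entropy} \label{subsec:entropy}

Let $\cN \leq \cM$ be diffuse. Fix a self-adjoint $z \in \cN$ with $\norm{z} < 1$ and atomless spectral distribution, and self-adjoint contractions $C^{(n)} \in M_n(\C)$ that converge in law to $z$. Let $\mathbf{a}$ and $\mathbf{y} = (y_j)_{j \in J}$ list all self-adjoint elements of norm less than $1$ in $\cM$ and $\cN$, respectively.

For a neighborhood $\cU$ of the law of $(\mathbf{a},\mathbf{y},z)$, let $\Gamma_n(\cU)$ be the set of $J$-tuples $\mathbf{Y}$ of self-adjoint contractions in $M_n(\C)$ such that the law of $(\mathbf{A},\mathbf{Y},C^{(n)})$ is in $\cU$ for some tuple $\mathbf{A}$ of self-adjoint contractions. For finite $F \subseteq J$, let $K_{F,\eps}(\Gamma)$ be the least size of a subset of $\Gamma$ that approximates each point of $\Gamma$ to within less than $\eps$ in the coordinates from $F$. Then, with $\log 0 = -\infty$,
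\begin{equation} \label{eq:h}
h(\cN:\cM) = \sup_{F,\eps} \, \inf_{\cU} \, \limsup_{n \to \infty} \frac{1}{n^2} \log K_{F,\eps}(\Gamma_n(\cU)).
\end{equation}
This is the definition in \cite[\S 1.2]{HJNS} for one particular choice of generators and norm cutoffs. The value is independent of these choices, and of $z$ and $(C^{(n)})$; see \cite[Theorem A.9]{Hayes2018}.

If $h(\cN:\cM) \neq -\infty$, then for every $\cU$ the set $\Gamma_n(\cU)$ is nonempty for infinitely many $n$. Letting $\cU$ shrink gives the following.

\begin{obs} \label{obs:microstates}
If $h(\cN:\cM) = 0$ and $\mathbf{a}_0$ is a countable subtuple of $\mathbf{a}$, then there are $n(k) \to \infty$ and tuples $\mathbf{A}^{(k)}$ of self-adjoint contractions in $M_{n(k)}(\C)$ with $(\mathbf{A}^{(k)},C^{(n(k))}) \to (\mathbf{a}_0,z)$ in law.
\end{obs}

\subsection{Asymptotic Freeness and Concentration} \label{subsec:random}

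These are the two facts about random matrices that we use.

\begin{thm}[{\cite{Voiculescu1991,Voiculescu1998}; see also \cite[\S 5.4]{AGZ}}] \label{thm:freeness}
Let $\mathbf{A}^{(k)}$ be deterministic tuples of self-adjoint contractions of sizes $n(k) \to \infty$ that converge in law to a tuple $\mathbf{b}$ from $\cM$. Let $U^{(k)}, V^{(k)}$ be independent Haar random unitaries of size $n(k)$. Then $(\mathbf{A}^{(k)},U^{(k)},V^{(k)}) \to (\mathbf{b},w,w')$ in law, in probability, where $w,w' \in \cM * L(\F_2)$ are the canonical generators of $L(\F_2)$.
\end{thm}

\begin{thm}[{\cite[Corollary 17]{Meckes2013}}] \label{thm:concentration}
If $U$ is an $n \times n$ Haar random unitary and $f$ is a real $K$-Lipschitz function on the unitary group, then
\[
\Prob\bigl(f(U) \leq \E f(U) - \eps\bigr) \leq \exp\bigl(-n^2 \eps^2/(12K^2)\bigr).
\]
\end{thm}

Hypothesis (3) of Theorem \ref{thm:B} means that for each finite $F \subseteq I$ and $\delta > 0$, there is $c > 0$ such that the following holds for all large $k$. If $\mathbf{X}^{(k)}|_F$ lies in a Borel set $S$ with probability at least $1/2$, then with probability at least $1 - e^{-cn(k)^2}$ it is within $\delta$, in each coordinate, of a point of $S$.

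\section{Removing the Amalgamation} \label{sec:embedding}

\begin{lem} \label{lem:symmetry}
Let $\cD \leq \cB$ be atomic. There is a self-adjoint unitary $u \in \cB * L(\Z)$ that commutes with $\cD$ and satisfies
\[
E_{\cB}(u b_1 u b_2 \cdots u b_m u) = 0 \qquad \text{for all } m \geq 0 \text{ and } b_1,\dots,b_m \in \cB \ominus \cD.
\]
\end{lem}

\begin{proof}
Let $\cQ = \cB * L(\Z)$ act on $L^2(\cQ)$, and let $s$ be a standard semicircular generator of $L(\Z)$. We first recall the usual creation operator. We have $L^2(\cQ) = L^2(L(\Z)) \otimes H_0$, where $H_0$ is spanned by $1$ and the reduced words that begin in $\cB$, and $s$ acts on the first factor. In the basis of Chebyshev polynomials, $s$ is the unilateral shift plus its adjoint. Thus $s = \ell + \ell^*$ for an isometry $\ell$ with $\ker \ell^* = H_0 \supseteq L^2(\cB)$. The range of $\ell$ is spanned by the reduced words that begin in $L(\Z)$, so $\cB \ominus \C$ maps it into $H_0$. Hence $\ell^* b \ell = \tau(b)$ for $b \in \cB$.

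Now write $\cD$ as a direct sum of matrix algebras, with matrix units $e^j_{\alpha\beta}$ and central projections $p_j$. Put
\[
L_j = \tau(e^j_{11})^{-1/2} \sum_{\alpha} e^j_{\alpha 1} \, \ell \, e^j_{1\alpha}.
\]
Then $L_j = p_j L_j p_j$ commutes with $\cD$, its adjoint vanishes on $L^2(\cB)$, and $L_j + L_j^* \in \cQ$. For $b \in \cB$, the identity $\ell^* e^i_{1\alpha} b e^j_{\beta 1} \ell = \tau(e^i_{1\alpha} b e^j_{\beta 1})$ gives
\[
L_i^* b L_j = \delta_{ij} \sum_{\alpha,\beta} \frac{\tau(b e^j_{\beta\alpha})}{\tau(e^j_{11})} \, e^j_{\alpha\beta} = \delta_{ij} \, p_j E_{\cD}(b).
\]
So the orthogonal sum $L = \sum_j L_j$ is an isometry that commutes with $\cD$, and
\[
L^* b L = E_{\cD}(b), \qquad L^2(\cB) \subseteq H := \ker L^*, \qquad t := L + L^* \in \cD' \cap \cQ.
\]

Let $u = \operatorname{sgn}(t)$, where $\operatorname{sgn}(0) = 1$. For a unit vector $\xi \in H$, the vectors $(L^k \xi)_{k \geq 0}$ are orthonormal, and $t$ acts on their span as the shift plus its adjoint. The spectral measure of $t$ at $\xi$ is therefore the semicircle law, so $\ip{u\xi,\xi} = 0$. By polarization, $uH \subseteq H^\perp$. On the other hand, $H^\perp$ is the range of $L$, so $bH^\perp \subseteq H$ whenever $E_{\cD}(b) = 0$. Starting at $1 \in H$ and using these two inclusions alternately, we find that $u b_1 u \cdots b_m u$ lies in $H^\perp$, which is orthogonal to $L^2(\cB)$.
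\end{proof}

\begin{prop} \label{prop:embedding}
Let $\cM = \cM_1 *_{\cD} \cM_2$ with $\cD$ atomic. Let $\cB$ contain $\cM_1$ and $\cM_2$ in such a way that the two inclusions agree on $\cD$; for instance, $\cB = \cM$. Then there is a trace-preserving embedding $\theta \colon \cM \to \cB * L(\Z)$ with
\[
\theta|_{\cM_1} = \id \qquad \text{and} \qquad E_{\cB} \circ \theta = E_{\cM_1}.
\]
\end{prop}

\begin{proof}
Take $u$ from Lemma \ref{lem:symmetry}. As $u$ commutes with $\cD$, the maps $x \mapsto x$ on $\cM_1$ and $x \mapsto uxu$ on $\cM_2$ define a $*$-homomorphism $\theta$ on the algebraic amalgamated free product. That algebra is spanned by $\cM_1$ and by the alternating words in $\cM_1 \ominus \cD$ and $\cM_2 \ominus \cD$ with at least one letter from the latter. Such a word is annihilated by $E_{\cM_1}$. Its image has the form $b(u b_1 u \cdots b_m u)b'$ with $b,b' \in \cM_1$ and $b_i \in \cB \ominus \cD$, and so is annihilated by $E_{\cB}$. Hence $E_{\cB} \circ \theta = E_{\cM_1}$. In particular, $\theta$ preserves the trace, so it extends to an embedding of $\cM$ with the same properties.
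\end{proof}

\section{Proof of Theorem \ref{thm:A}} \label{sec:A}

\subsection{Covering the Values of a Polynomial}

We first restate the entropy hypothesis in terms of a single polynomial.

\begin{lem} \label{lem:covering}
Let $\cN \leq \cM \leq \cQ$ with $h(\cN:\cM) = 0$, and fix $z$ and $C^{(n)}$ as in \S\ref{subsec:entropy}. Let $\mathbf{x}$ be a tuple of contractions generating $\cQ$. Suppose that $y \in \cN$ is self-adjoint with $\norm{y} < 1$, that $p$ is a $*$-polynomial with $\norm{y - p(\mathbf{x})}_2 < \eps$, and that $c > 0$.

Then there are a countable subtuple $\mathbf{x}_0$ of $\mathbf{x}$ containing the variables of $p$, and sets $\Omega_n \subseteq M_n(\C)$ with $|\Omega_n| \leq e^{cn^2}$, which have the following property. If $\mathbf{X}^{(k)}$ are random tuples of contractions of sizes $n(k) \to \infty$ and $(\mathbf{X}^{(k)},C^{(n(k))}) \to (\mathbf{x}_0,z)$ in law, in probability, then
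\[
\Prob\bigl(\dist(p(\mathbf{X}^{(k)}),\Omega_{n(k)}) < 2\eps\bigr) \to 1.
\]
\end{lem}

\begin{proof}
Write $y = y_j$ and take $F = \{j\}$ in \eqref{eq:h}. We obtain a neighborhood $\cU$ and sets $\Omega_n$ of the required size such that, for large $n$, every $\mathbf{Y} \in \Gamma_n(\cU)$ has $\dist(Y_j,\Omega_n) < \eps$. After shrinking $\cU$, we may assume that it constrains only finitely many coordinates. Choose $\mathbf{x}_0$ so that it contains the variables of $p$ and so that $\mathrm{W}^*(\mathbf{x}_0)$ contains $y$ and these coordinates.

Suppose that the conclusion fails. Since only countably many moments are involved, we may pass to a subsequence and select outcomes so that the $\mathbf{X}^{(k)}$ are deterministic, the convergence in law still holds, and $\dist(p(\mathbf{X}^{(k)}),\Omega_{n(k)}) \geq 2\eps$ for all $k$. For a free ultrafilter $\omega$ on $\N$, these matrices define a trace-preserving embedding
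\[
\mathrm{W}^*(\mathbf{x}_0,z) \to \prod_{k \to \omega} M_{n(k)}(\C), \qquad (\mathbf{x}_0,z) \mapsto (\mathbf{X}^{(k)},C^{(n(k))})_k.
\]
Lift the images of $y$ and of the other constrained coordinates of $(\mathbf{a},\mathbf{y})$ to sequences of self-adjoint contractions, and set the remaining coordinates equal to $0$. For $\omega$-almost every $k$, this gives a point $\mathbf{Y} \in \Gamma_{n(k)}(\cU)$ with $\norm{Y_j - p(\mathbf{X}^{(k)})}_2 < \eps$. Then $\dist(p(\mathbf{X}^{(k)}),\Omega_{n(k)}) < 2\eps$, a contradiction.
\end{proof}

\subsection{The Union Bound}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\theta \colon \cM \to \cQ := \cM * L(\Z)$ be given by Proposition \ref{prop:embedding} with $\cB = \cM$, and let $w$ be the canonical generator of $L(\Z)$. Use the notation of \S\ref{subsec:entropy} with $z \in \cN \cap \cM_1$, so that $\theta(z) = z$.

Fix a self-adjoint $y \in \cN$ with $\norm{y} < 1$, and let $\eps > 0$. Choose a $*$-polynomial $p$ with $\norm{\theta(y) - p(\mathbf{a},w)}_2 < \eps$. There is $K > 0$, depending only on $p$, such that $U \mapsto p(\mathbf{A},U)$ is $K$-Lipschitz on unitaries for every tuple of contractions $\mathbf{A}$. Put $c = \eps^2/(24K^2)$, and apply Lemma \ref{lem:covering} to $\theta(\cN) \leq \theta(\cM) \leq \cQ$, the generators $(\mathbf{a},w)$, and the element $\theta(y)$. This gives sets $\Omega_n$ and a countable subtuple $\mathbf{a}_0$ of $\mathbf{a}$.

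Take microstates $\mathbf{A}^{(k)}$ for $\mathbf{a}_0$ from Observation \ref{obs:microstates}. Let $U^{(k)},V^{(k)}$ be independent Haar random unitaries of size $n(k)$, and set
\[
Y^{(k)} = p(\mathbf{A}^{(k)},U^{(k)}), \qquad \tilde{Y}^{(k)} = p(\mathbf{A}^{(k)},V^{(k)}).
\]
By Theorem \ref{thm:freeness}, applied to $(\mathbf{A}^{(k)},C^{(n(k))})$, and by Lemma \ref{lem:covering}, with probability tending to $1$ we have
\[
\norm{Y^{(k)} - T}_2 < 2\eps \qquad \text{for some } T \in \Omega_{n(k)}.
\]
By Theorem \ref{thm:concentration} and a union bound, with probability at least $1 - e^{cn(k)^2} e^{-2cn(k)^2}$ we have
\[
\E \norm{Y^{(k)} - T}_2 < \norm{Y^{(k)} - T}_2 + \eps \qquad \text{for all } T \in \Omega_{n(k)}.
\]
For large $k$ these two events intersect, so some deterministic matrix $T$ satisfies $\E \norm{Y^{(k)} - T}_2 < 3\eps$. As $\tilde{Y}^{(k)}$ has the same distribution as $Y^{(k)}$, it follows that $\E \norm{Y^{(k)} - \tilde{Y}^{(k)}}_2 < 6\eps$. Letting $k \to \infty$ and using Theorem \ref{thm:freeness} again, we get
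\[
\norm{p(\mathbf{a},w) - p(\mathbf{a},w')}_2 \leq 6\eps \qquad \text{in } \cM * L(\F_2).
\]

The expectation onto $\cQ = \cM * \mathrm{W}^*(w)$ fixes $p(\mathbf{a},w)$, and by freeness it maps $p(\mathbf{a},w')$ into $\cM$. Hence $\dist(p(\mathbf{a},w),\cM) \leq 6\eps$ and $\dist(\theta(y),\cM) \leq 7\eps$. Since $\eps$ was arbitrary, $\theta(y) \in \cM$. Therefore
\[
\theta(y) = E_{\cM}(\theta(y)) = E_{\cM_1}(y) = \theta(E_{\cM_1}(y)),
\]
and so $y = E_{\cM_1}(y) \in \cM_1$. Such elements $y$ span $\cN$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}} \label{sec:B}

By rescaling and passing to a subsequence, we may assume that $R_i = 1$ and that $n(k)$ is strictly increasing. For every polynomial $p$, hypotheses (1), (2), and (4) give
\begin{equation} \label{eq:variance}
\E \norm{p(\mathbf{X}^{(k)}) - \E\, p(\mathbf{X}^{(k)})}_2^2 = \E \norm{p(\mathbf{X}^{(k)})}_2^2 - \norm{\E\, p(\mathbf{X}^{(k)})}_2^2 \longrightarrow \dist(p(\mathbf{x}),\cP)^2.
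\end{equation}

\subsection{Choice of Reference Microstates}

Take $z$ as in \S\ref{subsec:entropy} with $z \in \cN \cap \cP$. There are self-adjoint polynomials $q_m$ with $\norm{q_m(\mathbf{x}) - z}_2 < 1/m$ that are contractive on every tuple of self-adjoint contractions. To find them, approximate $z$ in the open unit ball of $\mathrm{C}^*(\mathbf{x})$ by Kaplansky's theorem, lift to the open unit ball of the universal $\mathrm{C}^*$-algebra on self-adjoint contractions, and approximate in norm.

By \eqref{eq:variance} and (2), we can choose $k_1 < k_2 < \cdots$ such that, for $k = k_m$,
\[
\E \norm{q_m(\mathbf{X}^{(k)}) - \E\, q_m(\mathbf{X}^{(k)})}_2 < \frac{1}{m}, \qquad \E \norm{q_m(\mathbf{X}^{(k)}) - q_j(\mathbf{X}^{(k)})}_2 < \frac{2}{j} \quad \text{for } j \leq m.
\]
Pass to this subsequence and put $C^{(n(k_m))} = \E\, q_m(\mathbf{X}^{(k_m)})$. For each $j$, we then have $\E \norm{C^{(n(k))} - q_j(\mathbf{X}^{(k)})}_2 < 3/j$ for large $k$. Since polynomials are Lipschitz on contractions, it follows from (2) that
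\begin{equation} \label{eq:joint}
(\mathbf{X}^{(k)},C^{(n(k))}) \to (\mathbf{x},z) \qquad \text{in law, in probability.}
\end{equation}
For the remaining sizes $n$, choose any self-adjoint contractions $C^{(n)}$ that converge in law to $z$.

\subsection{The Union Bound with Medians}

Fix a self-adjoint $y \in \cN$ with $\norm{y} < 1$, and a polynomial $p$ with $\norm{y - p(\mathbf{x})}_2 < \eps$. For $T \in M_{n(k)}(\C)$, let $f_T(\mathbf{A}) = \norm{p(\mathbf{A}) - T}_2$ and let $m_T$ be a median of $f_T(\mathbf{X}^{(k)})$. On tuples of contractions, the functions $f_T$ have a common Lipschitz constant. Applying (3) to the sets of such tuples where $f_T \leq m_T$ and where $f_T \geq m_T$, we obtain $c > 0$ such that
\begin{equation} \label{eq:median}
\Prob\bigl(|f_T(\mathbf{X}^{(k)}) - m_T| \geq \eps\bigr) \leq 2e^{-2cn(k)^2} \qquad \text{for all large } k \text{ and all } T.
\end{equation}

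Let $\Omega_n$ be given by Lemma \ref{lem:covering} with $\cQ = \cM$. By \eqref{eq:joint}, with probability tending to $1$ some $T \in \Omega_{n(k)}$ has $f_T(\mathbf{X}^{(k)}) < 2\eps$. A union bound in \eqref{eq:median} then shows that, for large $k$, some deterministic $T^{(k)}$ has $m_{T^{(k)}} < 3\eps$. In particular, $\norm{T^{(k)}}_2$ is bounded. By \eqref{eq:median} again,
\[
\limsup_{k \to \infty} \E \norm{p(\mathbf{X}^{(k)}) - T^{(k)}}_2^2 \leq (4\eps)^2.
\]
The mean of a random matrix minimizes the mean square distance to it, so \eqref{eq:variance} yields $\dist(p(\mathbf{x}),\cP) \leq 4\eps$. Thus $\dist(y,\cP) \leq 5\eps$ for every $\eps > 0$, and $y \in \cP$. \qed

\section{Further Remarks} \label{sec:remarks}

\subsection{Embeddability} \label{subsec:embeddability}

In applications one usually proves only that $h(\cN:\cM) \leq 0$. To exclude the value $-\infty$, one needs the separable subalgebras of $\cM$ to embed into $\cR^\omega$. That this property passes from $\cM_1$ and $\cM_2$ to $\cM$ is known \cite{BDJ2008}, but it also follows from Proposition \ref{prop:embedding}, so the applications need no amalgamated matrix models either.

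Indeed, a separable subalgebra of $\cM$ lies in the free product over $\cD$ of separable subalgebras of $\cM_1$ and $\cM_2$, so we may assume that both are separable. Embed them into the $\mathrm{II}_1$ factor $\cR^\omega$. The two resulting embeddings of the atomic algebra $\cD$ are unitarily conjugate, so we may assume that they agree. If $\cB$ is the algebra generated by the two images, then $\cM$ embeds into $\cB * L(\Z)$, which embeds into $\cR^\omega$ by Theorem \ref{thm:freeness}.

\subsection{The Role of Atomicity}

Atomicity enters the proof of Theorem \ref{thm:A} only through Lemma \ref{lem:symmetry}, and it is necessary for that lemma. If $\cD p$ were a diffuse direct summand of $\cD$, then $up$ would be a nonzero $\cD p$-central vector in $L^2(\cB * L(\Z)) \ominus L^2(\cB)$. This bimodule is a multiple of $L^2(\cB) \otimes L^2(\cB)$, which contains no such vector supported under $p$. Theorem \ref{thm:A} itself can fail for diffuse $\cD$, as is observed in \cite{HJNS}.

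\end{document}
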